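\documentclass[a4paper,11pt]{amsart}
\usepackage[centering, totalwidth = 400pt, totalheight = 620pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ra}{\Rightarrow}
\newcommand{\CC}{{\mathscr C}}
\newcommand{\CJ}{{\mathscr J}}
\newcommand{\CV}{{\mathscr V}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Absolute conical colimits over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{18D20, 18A30}
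\keywords{absolute colimit, enriched category, direct sum, invariant mean}

\begin{abstract}
  For every base of enrichment $\CV$, we determine the small categories
  $\CJ$ such that all conical colimits of shape $\CJ$ are absolute.
  Unless $\CV$ is a preorder, the condition is that each component and
  each coslice of $\CJ$ have a weakly terminal object, and that $\CV$
  have direct sums and symmetric means of arities read off from $\CJ$.
  We then list all the classes of shapes that arise as $\CV$ varies.
  Finally we determine, in any complete and cocomplete ordinary
  category, the shapes of colimit that commute with all limits, and
  those for which limits and colimits are naturally isomorphic.
\end{abstract}

\maketitle

\section*{Introduction}

Par\'e \cite{Pare} described the colimits that every functor preserves,
the \emph{absolute} ones. For enriched categories, Street \cite{Street}
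proved that all colimits with a given weight are absolute just when the
weight is a left adjoint module, and Garner and Street \cite{GS} have
recently unified the two results. These theorems provide a test, but
they do not say which colimits pass it. Even for conical colimits the
answer varies greatly with the base. Splittings of idempotents pass over
every base, initial objects over pointed sets, finite coproducts over
commutative monoids, all coproducts over complete join-lattices, and
quotients by finite group actions over rational vector spaces; see
\cite{Garner, GS}.

It is natural to ask how this list ends. Which shapes can be made
absolute by a suitable choice of base, and what does each one demand of
the base? In homotopy theory this question leads to stability and to the
ambidexterity of Hopkins and Lurie \cite{HL}. Groth and Shulman
\cite{GrSh} have framed it there as a Galois correspondence between
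classes of shapes and classes of homotopy theories.

We answer it completely for conical colimits in enriched category
theory. Leaving aside the easy case of a base which is a preorder, a
shape can be absolute only if each of its components and coslices has a
weakly terminal object. Such a shape makes two demands of the base:
direct sums indexed by its components, and, for each component, an
operation averaging families of a certain size (Theorem~\ref{main}).
Every colimit of absolute shape is thus a direct sum of splittings of
averaging idempotents. It follows that absoluteness of a shape does not
depend on the tensor product of the base, that absoluteness of a group
depends only on its order, and that a shape which is absolute over any
of these bases is absolute over complete join-lattices. The classes of
shapes that occur can be listed explicitly (Theorem~\ref{classes}).

The theorem also has consequences with no mention of enrichment. Applied
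to a base of endofunctors, it identifies the colimits that commute with
all limits in an arbitrary complete category (Theorem~\ref{commute}).
This computes the classes of small categories in the Groth--Shulman
correspondence for ordinary categories. It also solves, for every
complete and cocomplete category, Chirvasitu's problem \cite{Chir} of
finding the shapes whose limit and colimit functors are isomorphic
(Theorem~\ref{frob}).

The closest earlier results fix the base or the shape. Laudal
\cite{Laudal} found the shapes over which limits of abelian groups are
exact. Iovanov \cite{Iov} and Garner and Sch\"appi \cite{GSch} studied
the coincidence of products and coproducts. Chirvasitu solved his
problem for sets and for modules, and found a necessary condition in
concrete categories where elements of free objects have finite supports.
A general base offers no supports to count, and our argument rests
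instead on Fubini's theorem, read in a monoidal category in the manner
of Kock \cite{KockDist}. We borrow two classical ideas: Sierpi\'nski's
use of an order relation to contradict Fubini's theorem \cite{Sier}, and
the sliding of rows and columns studied by Ab\'ert and Keleti \cite{AK}
and Komj\'ath \cite{Kom}. We make no claim about non-conical weights, or
about bases which are $\infty$-categories.

\section{Absolute shapes}

A \emph{base} is a monoidal category $(\CV,\ot,I)$ with small colimits
that are preserved by $\ot$ in each variable. It need not be symmetric,
closed, complete or locally small. This also covers enrichment in a
bicategory, since a conical diagram involves only one of its
endo-hom-categories. We suppress associativity and unit constraints, and
use the axiom of choice freely. For a set $X$, we write $X\cdot A$ for
the copower of $A$, and $[X]$ for $X\cdot I$, with injections
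$\delta_x\colon I\to[X]$. Thus $[X]\ot A\cong X\cdot A\cong A\ot[X]$. On
tensoring with an arbitrary object, we see that $\CV$ is a preorder if
and only if $\delta_0=\delta_1\colon I\to[2]$.

Conical colimits over a small category $\CJ$ are weighted by the module
$M$, from the unit $\CV$-category to the free $\CV$-category on $\CJ$,
which is constant at $I$. We call $\CJ$ \emph{$\CV$-absolute} if $M$ has
a right adjoint module. For the usual complete and biclosed bases, this
says exactly that every conical $\CJ$-colimit is preserved by every
$\CV$-functor; see \cite{Street} or \cite[Theorem~2.1]{GS}.

We recall an observation of Par\'e \cite[IV.1, Exercise~4]{CWM}, valid
in any bicategory. If $\eta\colon1\Ra NM$ and
$\varepsilon\colon MN\Ra1$ satisfy $(\varepsilon M)(M\eta)=1_M$, then
$(N\varepsilon)(\eta N)$ is idempotent, and any splitting of it is right
adjoint to $M$. So $\CJ$ is $\CV$-absolute just when there are a functor
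$N\colon\CJ\to\CV$, maps $\varepsilon_{j,k}\colon Nk\to[\CJ(j,k)]$
natural in $j$ and $k$, and a map $\eta\colon I\to\colim N$, such that
\begin{equation}\label{triangle}
  I\xrightarrow{\ \eta\ }\colim N
  \xrightarrow{\ \colim\varepsilon_{j,-}\ }\colim_k\,[\CJ(j,k)]\cong I
\end{equation}
is the identity for each $j\in\CJ$.

We need two properties of an ordinary category $\CC$, each depending on
a cardinal~$n$. We say that $\CC$ has \emph{$n$-fold direct sums} if
$n=1$, or if $\CC$ has a zero object and $n$-fold coproducts, and the
canonical projections $p_x$ make each such coproduct a product. For
$n\neq0$, we say that $\CC$ has \emph{$n$-fold means} if its hom-sets
carry $n$-ary operations $(f_x)_{x\in n}\mapsto\langle f_x\rangle_x$,
preserved by composition on both sides, such that
\[
  \langle f\rangle_x=f\qquad\text{and}\qquad
  \langle f_{s(x)}\rangle_x=\langle f_x\rangle_x
  \quad\text{for every surjection }s\colon n\to n .
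\]
For finite $n$ these are symmetric idempotent operations, the means of
\cite{EGH}. For infinite $n$ they will turn out to be joins. Both
properties are self-dual.

\begin{lemma}\label{translate}
  Let $\CC$ have small coproducts.
  \begin{enumerate}[(a)]
  \item $\CC$ has $n$-fold means if and only if there are natural maps
    $u_A\colon A\to n\cdot A$ which split the codiagonal and satisfy
    $(s\cdot A)u_A=u_A$ for all surjections $s\colon n\to n$.
  \item For $n\neq1$, $\CC$ has $n$-fold direct sums if and only if
    there are natural maps $A\to0$, so that $0$ is a zero object, and
    natural maps $\sigma_A\colon A\to n\cdot A$ with $p_x\sigma_A=1$
    for all $x$.
  \end{enumerate}
  If $\CC$ is a base, it suffices to give these maps for $A=I$.
\end{lemma}

\begin{proof}
  For (a), let $u_A$ be the mean of the injections; conversely, let
  $\langle f_x\rangle_x$ be $u_A$ followed by the map induced by the
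  $f_x$. For (b), a natural family $z_A\colon A\to0$ makes $0$ terminal,
  since $f=z_0f=z_A$ for any $f\colon A\to0$. Given direct sums, let
  $\sigma_A$ be the diagonal. Conversely, given $\sigma$ and maps
  $f_x\colon A\to B_x$, the map
  $(\sum f_x)\sigma_A\colon A\to B=\sum B_x$ has components $f_x$.
  Composing with the injections shows that $(\sum p_x)\sigma_B=1_B$.
  Hence any $g\colon A\to B$ equals $(\sum p_xg)\sigma_A$, and so is
  determined by its components. For the last claim, tensor with $A$.
\end{proof}

An object is \emph{weakly terminal} if every object admits a map to it.
We call $\CJ$ \emph{capped} if each connected component of $\CJ$, and
each coslice $j/\CJ$, has a weakly terminal object. For parallel arrows,
write $f\sim g$ if $hf=hg$ for some $h$. The \emph{degree} of a
connected capped category is the supremum of the cardinalities of sets
of parallel arrows, no two of which are related by $\sim$. For example,
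a group is capped, and its degree is its order.

\begin{theorem}\label{main}
  Let $\CV$ be a base which is not a preorder, and let $\CJ$ be a small
  category with components $(\CJ_c)_{c\in n}$. The following are
  equivalent:
  \begin{enumerate}[(i),itemsep=0.25\baselineskip]
  \item $\CJ$ is $\CV$-absolute;
  \item $\CJ$ is capped, $\CV$ has $n$-fold direct sums, and $\CV$ has
    $d$-fold means whenever $d$ is the degree of a component of $\CJ$;
  \item $\CV$ has $n$-fold direct sums, and each $\CJ_c$ has an object
    $k_c$ such that the codiagonals $[\CJ(j,k_c)]\to I$ have sections
    natural in $j\in\CJ_c$.
  \end{enumerate}
\end{theorem}

The proof occupies the next two sections. Condition (iii) makes the
weight for each $\CJ_c$ a retract of a representable. So the colimit of
a diagram $F$ over $\CJ_c$ is the splitting of an idempotent on $Fk_c$,
and the colimit over $\CJ$ is the direct sum of these splittings, when
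they exist.

\begin{remark}\label{thin}
  Suppose that $\CV$ is a preorder. If $I\cong0$, then $\CV$ is trivial
  and every $\CJ$ is absolute. Otherwise, $\CJ$ is $\CV$-absolute just
  when it has a weakly terminal object. Indeed, the maps
  $\varepsilon_{j,k}$ force $Nk\cong0$ unless $k$ is weakly terminal;
  and if $k$ is weakly terminal we may take $N=[\CJ(k,-)]$.
\end{remark}

\section{Invariant $\Rightarrow$ uniform}

Fix a base $\CV$. A \emph{measure} on a set $X$ is a map
$\mu\colon A\to[X]$, with arbitrary domain. Its image under
$f\colon X\to Y$ is $f_*\mu=[f]\mu$, and its \emph{mass}
$|\mu|\colon A\to I$ is its image under $X\to1$. If $\nu\colon B\to[Y]$
is another measure, then $\mu\ot\nu$ is a measure on $X\times Y$, whose
images under the projections are $\mu\ot|\nu|$ and $|\mu|\ot\nu$.

\begin{lemma}[Fubini]\label{fubini}
  Let $f,g\colon X\times Y\to Z$. If $f(x,-)_*\nu=g(x,-)_*\nu$ for all
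  $x$, or if $f(-,y)_*\mu=g(-,y)_*\mu$ for all $y$, then
  $f_*(\mu\ot\nu)=g_*(\mu\ot\nu)$.
\end{lemma}

\begin{proof}
  We have $\mu\ot\nu=([X]\ot\nu)(\mu\ot B)$, and the restriction of
  $[f]([X]\ot\nu)$ to the $x$-th summand of $[X]\ot B$ is
  $f(x,-)_*\nu$. The other case is similar.
\end{proof}

A measure on a non-empty set $X$ is \emph{uniform} if it is fixed by
every surjection $X\to X$. A \emph{mean} on $X$ is a uniform measure of
mass $1_I$. By Lemma~\ref{translate}, there is one just when $\CV$ has
$|X|$-fold means.

Since $I$ need not be projective, \eqref{triangle} does not directly
supply measures of mass $1_I$. We therefore call $m\colon A\to I$ a
\emph{cover} if it is a regular epimorphism followed by a split
epimorphism, and call a measure \emph{covering} if its mass is a cover.
If $q$ is the coequaliser of $a,b$ and $q'$ that of $a',b'$, then
$q\ot q'$ is the joint coequaliser of the pairs $(a\ot1,b\ot1)$ and
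$(1\ot a',1\ot b')$. So covers are closed under $\ot$. They can also be
cancelled: as tensoring preserves epimorphisms, either of $m\ot\rho$ and
$\rho\ot m$ determines $\rho$ when $m$ is a cover.

\begin{lemma}\label{descent}
  If $X$ carries a uniform covering measure, then it carries a mean. For
  any group structure on $X$, this mean is the only measure of mass
  $1_I$ fixed by all right translations. In particular, it is unique.
\end{lemma}

\begin{proof}
  Give $X$ a group structure. Suppose that $\mu$ is fixed by right
  translations and $\nu$ by left translations. As for Haar measure, we
  compute the image of $\mu\ot\nu$ under multiplication in two ways
  using Lemma~\ref{fubini}, and find that
  \begin{equation}\label{haar}
    \mu\ot|\nu|=|\mu|\ot\nu .
  \end{equation}
  This gives the uniqueness claims. Now let $\mu$ be uniform of mass
  $m=rq$, where $q$ is the coequaliser of $a$ and $b$, and $r$ has a
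  section $i$. The measures $\mu a$ and $\mu b$ are uniform and have the
  same mass. So $m\ot\mu a=m\ot\mu b$ by \eqref{haar}, whence
  $\mu a=\mu b$ and $\mu=\bar\mu q$ for some $\bar\mu$. Since $q$ is
  epimorphic, $\bar\mu$ is uniform of mass $r$, and $\bar\mu i$ is a
  mean.
\end{proof}

\begin{proposition}\label{joins}
  For infinite $\lambda$, the base $\CV$ has $\lambda$-fold means if and
  only if its hom-sets can be partially ordered so that non-empty
  subsets of size at most $\lambda$ have joins, preserved by composition
  on both sides. In that case $\CV$ has $n$-fold means for
  $0<n\leqslant\lambda$. A single ordering serves for all such
  $\lambda$.
\end{proposition}

\begin{proof}
  Joins are means of every arity $0<n\leqslant\lambda$. Conversely, let
  $u$ be the mean on $\lambda$, and let $\langle-\rangle$ be the
  operation on $\CV(A,B)$ induced by $u\ot A$. For a non-empty
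  $S\subseteq\CV(A,B)$ of size at most $\lambda$, choose a surjection
  $f\colon\lambda\to S$ and put $\bigvee S=\langle f_x\rangle_x$. If $g$
  is another such surjection, enumerating the pullback of $f$ and $g$
  gives surjections $s,t\colon\lambda\to\lambda$ with $fs=gt$. So
  $\bigvee S$ is well defined.

  The measure $u\ot u$ is fixed by the translations of a product group
  structure on $\lambda\times\lambda$, and so is the mean on that set by
  Lemma~\ref{descent}. It follows that
  $\bigvee_i(\bigvee S_i)=\bigvee(\bigcup_iS_i)$ for any non-empty
  family of at most $\lambda$ sets $S_i$ as above. Together with
  $\bigvee\{f\}=f$, this makes $\bigvee$ the join for the order given by
  $f\leqslant g$ when $f\vee g=g$. This order is induced by the unique
  mean on $2$, and so does not depend on $\lambda$.
\end{proof}

The next result is the heart of the paper.

\begin{theorem}\label{key}
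  Let $Q$ be a monoid in which $xa=xb$ implies $a=b$. If $Q$ carries a
  covering measure $\mu$ fixed by every right translation
  $x\mapsto xa$, then $\CV$ has $|Q|$-fold means.
\end{theorem}

\begin{proof}
  Put $m=|\mu|$. By Lemma~\ref{descent}, it is enough to find a uniform
  covering measure on some set of cardinality $|Q|$.

  \smallskip
  \emph{Step 1: the finite case.} Here $Q$ is a group, which we may
  suppose non-trivial. Let $H$ be the group of permutations of
  $Q\times Q$ that fix $\mu\ot\mu$. By Lemma~\ref{fubini}, $H$ contains
  every permutation which right-translates a single row, or a single
  column, and fixes all other points. The supports of a non-trivial row
  translation and a non-trivial column translation meet in exactly one
  point, so their commutator is a $3$-cycle on that point and its two
  images. Thus $H$ contains a $3$-cycle on $\{(a,b),(a',b),(a,b')\}$
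  whenever $a\neq a'$ and $b\neq b'$. A transitive finite permutation
  group generated by $3$-cycles is the alternating group, so $H$
  contains all even permutations.

  Let $s$ be a permutation of $Q$. Composing $s\times1$, if necessary,
  with a transposition of two points having the same first coordinate,
  we get $\theta\in H$ with $\mathrm{pr}_1\theta=s\,\mathrm{pr}_1$.
  Hence $s$ fixes $(\mathrm{pr}_1)_*(\mu\ot\mu)$, which is therefore a
  uniform covering measure.

  \smallskip
  \emph{Step 2: if $Q$ is infinite, then $\CV$ has $\aleph_0$-fold
    means.} We first find a countably infinite group $G$ and a map
  $\varphi\colon Q\to G$ such that $\nu=\varphi_*\mu$ is fixed by right
  translations. Suppose that some $a\in Q$ has pairwise distinct powers,
  so that $xa^i=xa^j$ implies $i=j$. Call $x$ and $y$ equivalent if
  $xa^i=ya^j$ for some $i,j$, and choose a representative $x_0$ of each
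  class. Setting $\varphi(x)=j-i$ when $xa^i=x_0a^j$ gives a
  well-defined $\varphi\colon Q\to\mathbb Z$ with
  $\varphi(xa)=\varphi(x)+1$, as required. If there is no such $a$, then
  cancellation shows that $Q$ is a group. In that case take a countably
  infinite subgroup $G$ and representatives $t$ for the cosets $tG$, and
  put $\varphi(tg)=g$.

  Call $f\colon G\to\mathbb N$ \emph{rich} if, for each finite
  $F\subseteq G$ and each $p\colon F\to\mathbb N$, there is $a\in G$
  with $f(xa)=p(x)$ for all $x\in F$. Rich functions exist, because
  there are countably many pairs $(F,p)$ and we can assign pairwise
  disjoint translates $Fa$ to them. Let $f$ and $f'$ be rich, and
  enumerate $G$ as $g_0,g_1,\dots$. We choose $a_0,b_0,a_1,b_1,\dots$ in
  $G$, in that order, so that
  \[
    f(g_ia_j)=f'(g_jb_i)\qquad\text{for all }i,j .
  \]
  Richness makes this possible: the choice of $a_l$ must respect only
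  the finitely many equations with $i<j=l$, and that of $b_l$ only those
  with $j\leqslant i=l$. Let $h(g_i,g_j)$ be the common value. Each
  $h(-,y)$ is a right translate of $f$, and each $h(x,-)$ is a right
  translate of $f'$. So Lemma~\ref{fubini} gives
  \[
    f_*\nu\ot m=h_*(\nu\ot\nu)=m\ot f'_*\nu .
  \]
  Comparing with the case $f'=f$ and cancelling $m$, we obtain
  $f_*\nu=f'_*\nu$. But $sf$ is rich for every surjection
  $s\colon\mathbb N\to\mathbb N$, and so $f_*\nu$ is a uniform covering
  measure on $\mathbb N$.

  \smallskip
  \emph{Step 3: the infinite case.} By Step~2 and
  Proposition~\ref{joins}, the hom-sets of $\CV$ have binary joins
  preserved by composition. In particular, an inequality between maps
  out of a coproduct may be checked on the summands.

  Let $\lambda=|Q|$, enumerate $Q$ as $(x_\xi)_{\xi<\lambda}$, and put
  $F_\xi=\{x_\zeta:\zeta\leqslant\xi\}$. We can recursively choose
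  $a_\xi\in Q$ so that the sets $F_\xi a_\xi$ are pairwise disjoint.
  Indeed, let $E=\bigcup_{\zeta<\xi}F_\zeta a_\zeta$. There are fewer
  than $\lambda$ pairs $(x,y)\in F_\xi\times E$, and for each of them at
  most one $a$ satisfies $xa=y$. Now take $c\colon\lambda\to\lambda$
  with all fibres cofinal, and $\pi\colon Q\to\lambda$ with value
  $c(\xi)$ on $F_\xi a_\xi$. Define
  \[
    w=(\pi_*\mu\ot m)\vee(m\ot\pi_*\mu),
  \]
  a measure on $\lambda$ whose mass is the cover $e=m\ot m$. We shall
  show that $w$ is uniform.

  Call a measure $v$ on $\lambda$ \emph{ample} if
  $\delta_\gamma|v|\leqslant v$ for all $\gamma<\lambda$. To see that
  $w$ is ample, fix $\gamma$. For each $y\in Q$ choose $\xi(y)$ with
  $y\in F_{\xi(y)}$ and $c(\xi(y))=\gamma$, and put
  \[
    h(x,y)=\pi(xa_{\xi(y)}),\qquad h'(x,y)=\pi(ya_{\xi(x)}).
  \]
  By Lemma~\ref{fubini}, $h_*(\mu\ot\mu)=\pi_*\mu\ot m$ and
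  $h'_*(\mu\ot\mu)=m\ot\pi_*\mu$. If $x$ comes no later than $y$ in the
  enumeration, then $h(x,y)=\gamma$; otherwise $h'(x,y)=\gamma$. So the
  map $[Q\times Q]\to[\lambda]$ induced by the constant function
  $\gamma$ lies below $[h]\vee[h']$. Composing with $\mu\ot\mu$ gives
  $\delta_\gamma e\leqslant w$, as desired.

  Next, if $v$ is ample and $\rho$ is any measure on $\lambda$, then
  \[
    \rho\ot|v|\leqslant|\rho|\ot v\qquad\text{and}\qquad
    |v|\ot\rho\leqslant v\ot|\rho| .
  \]
  For $\rho=1_{[\lambda]}$ these hold on each summand by ampleness, and
  the general case follows by precomposition. So if $v$ is ample of mass
  $e$, then $w\ot e\leqslant e\ot v\leqslant w\ot e$. This applies also
  to $v=w$, giving $e\ot v=e\ot w$ and hence $v=w$. Finally, $s_*w$ is
  ample of mass $e$ for every surjection $s\colon\lambda\to\lambda$, so
  $s_*w=w$.
\end{proof}

\section{Absolute $\Leftrightarrow$ capped $\wedge$ sums $\wedge$ means}

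Two more lemmas are needed for Theorem~\ref{main}. We say that a measure
on $X$ is \emph{carried by} $U\subseteq X$ if it factors through
$[U]\to[X]$.

\begin{lemma}\label{top}
  Suppose that $\CV$ is not a preorder. Let $P$ be a preordered set with
  a covering measure $\mu$ that is carried by $\{y:y\geqslant x\}$ for
  every $x\in P$. Then $P$ has a greatest element.
\end{lemma}

\begin{proof}
  Suppose not, and let $m=|\mu|$. Put $h(x,y)=1$ if $x\leqslant y$, and
  $h(x,y)=0$ otherwise. Each $h(x,-)$ is constantly $1$ on a set
  carrying $\mu$. For each $y$ there is some $z\not\leqslant y$, and
  $h(-,y)$ is constantly $0$ on $\{x:x\geqslant z\}$, which also carries
  $\mu$. By Lemma~\ref{fubini},
  \[
    \delta_1(m\ot m)=h_*(\mu\ot\mu)=\delta_0(m\ot m).
  \]
  As $m\ot m$ is epimorphic, $\delta_0=\delta_1$, a contradiction.
\end{proof}

\begin{lemma}\label{structure}
  Let $\CJ$ be connected and capped, of degree $d$, and let $k$ be
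  weakly terminal. Write $S_j$ for the set of arrows $j\to k$ that are
  weakly terminal in $j/\CJ$.
  \begin{enumerate}[(a)]
  \item Each $S_j$ is non-empty, and $S_lf=S_j$ for every
    $f\colon j\to l$.
  \item For $f,g\colon j\to l$ and $s\in S_l$, we have $f\sim g$ if and
    only if $sf=sg$. The relation $\sim$ is a congruence, and
    $hf\sim hg$ implies $f\sim g$.
  \item The monoid $\CJ(k,k)/{\sim}$ has cardinality $d$, as does the
    set $sS_k$ for any $s\in S_k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) The weakly terminal objects of $j/\CJ$ are closed under
  postcomposition with arrows of $\CJ$, so $S_j\neq\emptyset$. Let
  $s\in S_l$ and $t\in S_j$. We can write $t=hf$ and then $s=h'h$, so
  $sf=h't\in S_j$. We can also write $t=h''sf$, so $t\in S_lf$.

  (b) Every arrow out of $l$ can be postcomposed to give $s$. This
  proves the first claim, so that $\sim$ is an equivalence relation, and
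  also shows that $\sim$ is stable under postcomposition. The rest is
  immediate from the definition of $\sim$.

  (c) The degree is the supremum of the cardinalities of the sets
  $\CJ(j,l)/{\sim}$. By (a) and (b), postcomposition with an element of
  $S_l$ embeds $\CJ(j,l)/{\sim}$ in $S_j/{\sim}$, while precomposition
  with an arrow $j\to k$ maps $S_k/{\sim}$ onto $S_j/{\sim}$. Hence
  $d\leqslant|S_k/{\sim}|\leqslant|\CJ(k,k)/{\sim}|\leqslant d$. By (b),
  $sS_k$ is in bijection with $S_k/{\sim}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  \emph{(i) $\Ra$ (ii)}: Take $N$, $\varepsilon$ and $\eta$ as in
  \eqref{triangle}, and let $X_j$ be the set of arrows with domain $j$.
  Define
  \[
    \mu_j=\textstyle\sum_k\varepsilon_{j,k}\colon\sum_kNk\longrightarrow[X_j].
  \]
  The mass of $\mu_j$ is the regular epimorphism $\sum_kNk\to\colim N$
  followed by the split epimorphism $\colim\varepsilon_{j,-}$, so
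  $\mu_j$ is covering. Naturality in $j$ gives
  \begin{equation}\label{compatible}
    (-\circ f)_*\mu_l=\mu_j\qquad\text{for all }f\colon j\to l .
  \end{equation}
  Preorder $X_j$ by the existence of maps in $j/\CJ$. By
  \eqref{compatible}, $\mu_j$ is carried by the set of elements above
  any given $f$. So $j/\CJ$ has a weakly terminal object by
  Lemma~\ref{top}. By \eqref{compatible} again, the image of $\mu_j$
  under the codomain map $X_j\to\operatorname{ob}\CJ_c$ is the same for
  all $j\in\CJ_c$. For each such $j$ it is therefore carried by the set
  of objects receiving a map from $j$. So $\CJ_c$ has a weakly terminal
  object by Lemma~\ref{top}, and $\CJ$ is capped.

  Let $k$ be weakly terminal in $\CJ_c$, and let $Q=\CJ(k,k)/{\sim}$.
  Choose $t_l\colon l\to k$ for each $l\in\CJ_c$, and let
  $\varphi\colon X_k\to Q$ send $x\colon k\to l$ to the class of $t_lx$.
  This commutes with precomposition by $\CJ(k,k)$. So by
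  \eqref{compatible}, the covering measure $\varphi_*\mu_k$ is fixed by
  right translations. Lemma~\ref{structure}(b,c) and Theorem~\ref{key}
  now provide the required means.

  It remains to find direct sums when $n\neq1$. Write
  $\colim N=\sum_cL_c$, where $L_c$ is the colimit over $\CJ_c$. For
  each $c$ there is some $j\notin\CJ_c$, and $\varepsilon_{j,-}$ induces
  a map $L_c\to0$. Together with $\eta$ these give a map $I\to0$, so $0$
  is a zero object. Now choose $j_c\in\CJ_c$. The map
  $\colim\varepsilon_{j_c,-}$ vanishes on $L_{c'}$ for $c'\neq c$; let
  $r_c\colon L_c\to I$ be its restriction to $L_c$. Then
  $\sigma=(\sum_cr_c)\eta\colon I\to[n]$ satisfies $p_c\sigma=1$ by
  \eqref{triangle}, and Lemma~\ref{translate} applies.

  \emph{(ii) $\Ra$ (iii)}: Apply Lemma~\ref{structure} to $\CJ_c$ and a
  weakly terminal object $k=k_c$. Take $s\in S_k$. The set $sS_k$
  carries a mean, which we regard as a measure $u$ on $\CJ(k,k)$. For
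  each $a\in\CJ(k,k)$, the map $-\circ a$ sends $sS_k$ onto itself, and
  so fixes $u$. Given $j\in\CJ_c$, choose $f\colon j\to k$ and put
  $u_j=(-\circ f)_*u$. If $g\colon j\to k$ is another choice, then
  $sf\in S_j=S_kg$, say $sf=bg$, and so
  \[
    (-\circ f)_*u=(-\circ sf)_*u=(-\circ bg)_*u=(-\circ g)_*u .
  \]
  Thus $u_j$ is independent of the choice, and hence natural in $j$. Its
  mass is $1_I$.

  \emph{(iii) $\Ra$ (i)}: Let $u_j$ be the given sections. For
  $l\in\CJ_c$ put $Nl=[\CJ(k_c,l)]$, so that $\colim N=[n]$. If
  $j\in\CJ_c$, let $\varepsilon_{j,l}$ be $(g\circ-)_*u_j$ on the
  summand indexed by $g\colon k_c\to l$. If $j\notin\CJ_c$, let it be
  the zero map. These maps are natural in $j$ and $l$, and for
  $j\in\CJ_c$ the map $\colim\varepsilon_{j,-}$ is $p_c\colon[n]\to I$.
  So \eqref{triangle} is the identity if we take $\eta=1$ when $n=1$,
  and $\eta=\sigma_I$ otherwise.
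\end{proof}

\section{The possible classes}

The base $\mathrm{Sup}$ of complete lattices and join-preserving maps
has all direct sums and all means. Theorem~\ref{main} therefore gives:

\begin{corollary}\label{sup}
  For a small category $\CJ$, the following are equivalent:
  \begin{enumerate}[(i)]
  \item $\CJ$ is $\CV$-absolute for some base $\CV$ which is not a
    preorder;
  \item $\CJ$ is capped;
  \item $\CJ$ is $\mathrm{Sup}$-absolute.
  \end{enumerate}
\end{corollary}

For a base which is not a preorder, let $S(\CV)$ be the class of arities
of its direct sums, and $D(\CV)$ the class of arities of its means.
These determine the $\CV$-absolute shapes. They are in turn determined
by the absolute discrete categories and the absolute groups. So the next
theorem, together with Remark~\ref{thin}, lists all the classes of
absolute shapes. We count $\infty$ as an uncountable regular cardinal,
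larger than all others.

\begin{theorem}\label{classes}
  A pair $(S,D)$ of classes of cardinals is $(S(\CV),D(\CV))$ for some
  base which is not a preorder if and only if the following hold:
  \begin{enumerate}[(a),itemsep=0.25\baselineskip]
  \item $S$ is $\{1\}$, or $\{0,1\}$, or $\{n:n<\kappa\}$ for an
    infinite regular $\kappa$;
  \item $D$ is the set of positive integers whose prime factors lie in
    some set $P$ of primes, or is $\{n:0<n<\lambda\}$ for an uncountable
    regular $\lambda$;
  \item if the last alternative holds in both (a) and (b), then
    $\lambda\leqslant\kappa$.
  \end{enumerate}
  Each such pair arises from a complete and cocomplete symmetric
  monoidal closed category.
\end{theorem}

\begin{proof}
  \emph{Necessity.} If $S$ contains some $n\neq1$, then padding families
  with zero objects shows that it contains all smaller cardinals. A
  direct sum of direct sums is a direct sum, so $S$ is closed under sums
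  indexed by its own members. This gives (a).

  If $D$ has an infinite member, then by Proposition~\ref{joins} it is
  an initial segment of the non-zero cardinals. It is closed under sums
  indexed by its own members, since a join of joins is a join. If $D$
  has no infinite member, we need only see that $ab\in D$ just when
  $a,b\in D$. A mean on $a\times b$ projects to means on $a$ and $b$.
  Conversely, the tensor product of means on $a$ and $b$ is a
  translation-invariant measure on $\mathbb Z/a\times\mathbb Z/b$, and
  Theorem~\ref{key} applies. This gives (b).

  In the situation of (c), the hom-sets have both sums and joins. Let
  $a=1\vee0$ in $\CV(I,I)$. The map $\delta_0\vee\delta_1\colon I\to[2]$
  has mass $1$ and both its components are $a$, so $a+a=1$. Also
  $aa=a\vee0=a$. Hence $a=a(a+a)=a+a=1$. For $2\leqslant n<\lambda$, the
  map $\sigma=\bigvee_{x\in n}\delta_x$ now satisfies
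  $p_x\sigma=1\vee0=1$, so $n\in S$ by Lemma~\ref{translate}.

  \emph{Sufficiency.} We use two commutative semirings in which every
  family has a sum, with sums associative under arbitrary partitions and
  preserved by multiplication. In both, $0\cdot\infty=0$ and
  $r\cdot\infty=\infty$ for $r\neq0$. The first, $R_P$, consists of
  $\infty$ and the non-negative elements of $\mathbb Z[P^{-1}]$. A sum
  in $R_P$ is $\infty$ if it has a term $\infty$ or infinitely many
  non-zero terms, and is otherwise the usual sum. The second is
  $R_\lambda=\{0,1,\infty\}$. A sum in $R_\lambda$ is $\infty$ if it has
  a term $\infty$ or at least $\lambda$ non-zero terms, and is otherwise
  the supremum of its terms; this is associative since $\lambda$ is
  regular. Let $R$ be $R_P$ or $R_\lambda$, according to the form
  of~$D$.

  The usual formula for linear combinations of linear combinations
  defines three commutative monads on $\mathrm{Set}$:
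  \begin{align*}
    T_\kappa X&=\{v\colon X\to R\mid v\text{ has fewer than $\kappa$ non-zero values}\},\\
    T'X&=\{v\colon X\to R\mid\textstyle\sum_xv(x)=1\},\qquad T''X=T'(X+\{*\}).
  \end{align*}
  The algebras of a commutative monad $T$ on $\mathrm{Set}$ form a
  complete and cocomplete symmetric monoidal closed category $\CV$ with
  unit the free algebra $T1$ \cite{Linton, KockClosed, Keigher}. Thus
  $\CV(I,[X])=TX$, and in our three cases $\delta_0\neq\delta_1$.

  We apply Lemma~\ref{translate}. For $T_\kappa$, the element $\sigma$
  must be the constant function $1$, so $S(\CV)=\{n:n<\kappa\}$. For
  $T'$ we have $T'\emptyset=\emptyset$, so $S(\CV)=\{1\}$. For $T''$
  there is a zero object, but binary direct sums would require both
  $\sigma(1)=1$ and $\sigma(1)+\sigma(*)=0$; so $S(\CV)=\{0,1\}$.

  In all three cases a mean on $n$ must be a constant function
  $n\to R$ with sum $1$, extended by zero at $*$ in the third. Over
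  $R_P$ there is such a function just when $n$ is a positive integer
  with prime factors in $P$, and it is then a mean. Over $R_\lambda$
  there is one just when $0<n<\lambda$. It then has value $1$, is fixed
  by all surjections, and lies in $T_\kappa n$ if
  $\lambda\leqslant\kappa$. So $D(\CV)=D$.
\end{proof}

\section{Examples}

\begin{example}
  Neither the span nor the ordinal $\omega$ has a weakly terminal
  object. So pushouts and colimits of $\omega$-chains are absolute only
  over the trivial base. The parallel pair, the reflexive pair and the
  monoid $\mathbb N$ have weakly terminal objects but are not capped. So
  these shapes are absolute precisely over preorders.

  A capped sifted category has degree $1$. Indeed, for parallel $f$ and
  $g$, the cospans $(f,f)$ and $(f,g)$ are joined by a zigzag of maps of
  cospans, and by Lemma~\ref{structure}(b) each such map preserves and
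  reflects the relation $\sim$ between the legs. So a sifted shape which
  is absolute over one base other than a preorder is absolute over every
  base.
\end{example}

\begin{example}
  Let $\CV$ be additive and non-trivial. It has finite direct sums. It
  has no infinite ones, since the mass $t$ of
  $\sigma\colon I\to[\aleph_0]$ would satisfy $t=1+t$. By
  Theorem~\ref{classes}(c) it has no infinite means. A mean on a finite
  $n$ is a map $I\to I^n$ whose components all equal some $a$ with
  $na=1$. So $\CJ$ is $\CV$-absolute just when it is capped and has
  finitely many components, each of finite degree invertible in
  $\CV(I,I)$. For $\CV=\mathrm{Ab}$ the degrees must be $1$. This means
  that each component has a weakly terminal object $k$ with an
  endomorphism coequalising all parallel pairs into $k$, which is, up to
  variance, the condition found by Laudal \cite{Laudal}.
\end{example}

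\begin{example}
  Quotients by actions of a group $G$ are absolute just when $\CV$ has
  $|G|$-fold means. For finite $G$ this needs no addition. It holds over
  convex spaces, where $S(\CV)=\{1\}$, and over Banach spaces with
  linear contractions, where $S(\CV)=\{0,1\}$. For infinite $G$,
  Proposition~\ref{joins} shows that joins are the only possible
  mechanism. In particular amenability is irrelevant: $\mathbb Z$ and
  the free group on two generators are absolute over exactly the same
  bases.
\end{example}

\begin{example}
  Let $\CJ$ be the monoid consisting of the identity and those
  injections $\mathbb N\to\mathbb N$ whose image has infinite
  complement; this is the Baer--Levi semigroup with a unit adjoined. It
  has no idempotents or invertible elements other than the identity. Yet
  for all $f,s\in\CJ$ with $s\neq1$ there is $h\in\CJ$ with $hf=s$, so
  $\CJ$ is capped. Its arrows are monomorphisms, so its degree is
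  $2^{\aleph_0}$. It is therefore absolute exactly when the hom-sets of
  $\CV$ have joins of non-empty families of that size, preserved by
  composition.
\end{example}

\section{Remarks on ordinary categories}

Condition (ii) of Theorem~\ref{main} makes no reference to the tensor
product, and we close by showing what it means in an arbitrary category.
The passage to cocontinuous endofunctors is a standard device; compare
the use of enrichment in \cite{GrSh}.

\begin{theorem}\label{commute}
  Let $\CC$ be a cocomplete category which is not a preorder, and let
  $\CJ$ be a small category with $n$ components. The following are
  equivalent:
  \begin{enumerate}[(i),itemsep=0.25\baselineskip]
  \item limits of shape $\CJ^\op$ exist in $\CC$ and commute with all
    small colimits;
  \item $\CJ$ is capped, $\CC$ has $n$-fold direct sums, and $\CC$ has
    $d$-fold means whenever $d$ is the degree of a component of $\CJ$.
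  \end{enumerate}
  Dually, if $\CC$ is complete and not a preorder, then (ii) holds just
  when colimits of shape $\CJ$ exist in $\CC$ and commute with all small
  limits.
\end{theorem}

\begin{proof}
  The cocontinuous endofunctors of $\CC$ form a base $\CV$ under
  composition, with pointwise colimits and $[X]=X\cdot(-)$. It is not a
  preorder, and by Lemma~\ref{translate} it has direct sums and means of
  the same arities as $\CC$. So by Theorem~\ref{main}, (ii) says that
  $\CJ$ is $\CV$-absolute.

  \emph{(i) $\Ra$ (ii)}: The functor $Nk=\lim_j\CJ(j,k)\cdot(-)$ is
  cocontinuous, and the limit projections give maps
  $\varepsilon_{j,k}$. For $B\in\CC$ we have
  \[
    (\colim N)(B)\cong\lim_j\colim_k\CJ(j,k)\cdot B\cong\lim_jB ,
  \]
  and under this isomorphism $\colim\varepsilon_{j,-}$ is the $j$-th
  projection. Taking $\eta$ to be the diagonal makes \eqref{triangle}
  the identity.

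  \emph{(ii) $\Ra$ (i)}: Given $N$, $\varepsilon$ and $\eta$, define a
  cocontinuous functor $R\colon[\CJ^\op,\CC]\to\CC$ by
  $RF=\int^k(Nk)(Fk)$, and let $\Delta$ be the diagonal functor. Then
  $\eta$ gives a map $1\Ra R\Delta$, and $\varepsilon$ gives a map
  $\Delta R\Ra1$ with components $RF\to\int^k\CJ(j,k)\cdot Fk\cong Fj$.
  By \eqref{triangle}, the composite
  $\Delta\Ra\Delta R\Delta\Ra\Delta$ is the identity. By Par\'e's
  observation, $\Delta$ has a right adjoint which is a retract of $R$,
  and hence cocontinuous.
\end{proof}

Families of \emph{finite} sets as in (ii) below are the invariant
systems of Chirvasitu \cite{Chir}. With infinite sets allowed, they
answer his question in general.

\begin{theorem}\label{frob}
  Let $\CC$ be complete and cocomplete and not a preorder, and let $\CJ$
  be a small category with $n$ components. The following are equivalent:
  \begin{enumerate}[(i),itemsep=0.25\baselineskip]
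  \item the functors $\lim,\colim\colon[\CJ,\CC]\to\CC$ are isomorphic;
  \item there are non-empty sets $K(j,k)\subseteq\CJ(j,k)$, for all
    $j,k$ in a common component, such that $gK(j,k)f=K(j',k')$ for all
    $f\colon j'\to j$ and $g\colon k\to k'$; and $\CC$ has $n$-fold
    direct sums and $|K(j,k)|$-fold means.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Condition (ii) is unchanged on replacing $\CJ$ by $\CJ^\op$, so we may
  work with $[\CJ^\op,\CC]$ in (i). Note that any two sets $K(j,k)$
  belonging to one component map onto each other, and so have the same
  cardinality.

  \emph{(i) $\Ra$ (ii)}: Here $\lim$ is cocontinuous and $\colim$ is
  continuous. By the two forms of Theorem~\ref{commute}, both $\CJ$ and
  $\CJ^\op$ are capped, and $\CC$ has $n$-fold direct sums and means for
  the degrees of the components of $\CJ$.

  We claim that $\CJ(j,k)\neq\emptyset$ whenever $j$ and $k$ lie in one
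  component. By (i), the functor $N$ constructed in the preceding proof
  is isomorphic to the constant functor at $I$, and so inverts all
  arrows. The masses $|\varepsilon_{j,l}|\colon Nl\to I$, for
  $l\in\CJ$, form a jointly epimorphic cocone. If $\CJ(j,k)$ were empty,
  the leg at $k$ would factor through $0$, and hence so would every leg
  in that component. The remaining legs factor through $0$ in any case.
  This would force $\delta_0=\delta_1$, so the claim holds.

  Let $K(j,k)$ consist of the arrows $j\to k$ that are weakly terminal
  in $j/\CJ$, and $K'(j,k)$ of those that are weakly initial in
  $\CJ/k$. By the claim, Lemma~\ref{structure} applies to every $k$. So
  the sets $K(j,k)$ are non-empty, are closed under composition on both
  sides, and satisfy $K(j,k)f=K(j',k)$. Dually, the sets $K'(j,k)$ are
  non-empty, are closed under composition on both sides, and satisfy
  $gK'(j,k)=K'(j,k')$. If $s\in K(j,k)$ and $t\in K'(j,k)$, then $s=ht$
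  and $t=sh'$ for some $h,h'$. Hence $K=K'$, which gives the required
  equation. Finally, $K(k,k)=sK(k,k)$ for $s\in K(k,k)$, so its
  cardinality is the degree of the component by
  Lemma~\ref{structure}(c).

  \emph{(ii) $\Ra$ (i)}: Since $n$-fold products and coproducts agree,
  we may suppose that $\CJ$ is connected. Fix a mean operation of arity
  $|K(j,k)|$. Given $F\colon\CJ^\op\to\CC$, write $\pi_j$ for the limit
  projections and $\iota_j$ for the colimit injections, and let
  $e_{j,k}\colon Fk\to Fj$ be the mean of the family
  $(Fs)_{s\in K(j,k)}$. Invariance under surjections gives
  $Ff\circ e_{j,k}\circ Fg=e_{j',k'}$. So there is a map
  $\theta\colon\colim F\to\lim F$, natural in $F$, with
  $\pi_j\theta\iota_k=e_{j,k}$. The map
  $\psi=\iota_j\pi_j\colon\lim F\to\colim F$ is independent of $j$, and
  \[
    \pi_j\theta\psi=e_{j,k}\pi_k=\langle\pi_j\rangle_s=\pi_j,\qquad
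    \psi\theta\iota_k=\iota_je_{j,k}=\langle\iota_k\rangle_s=\iota_k .
  \]
  Thus $\theta$ is invertible.
\end{proof}

The excluded case is again elementary. In a non-trivial complete
lattice, meets and joins of shape $\CJ$ agree just when $\CJ$ is
non-empty and all its hom-sets are non-empty. For then every diagram is
constant; while if $\CJ(j,k)$ is empty, the diagram $\CJ(j,-)\cdot\top$
has meet $\bot$ and join $\top$.

\begin{thebibliography}{99}

\bibitem{AK} M.~Ab\'ert and T.~Keleti, \emph{Shuffle the plane}, Proc.
  Amer. Math. Soc. \textbf{130} (2002), 549--553.

\bibitem{Chir} A.~Chirvasitu, \emph{When is the diagonal functor
    Frobenius?}, arXiv:0902.4012.

\bibitem{EGH} B.~Eckmann, T.~Ganea and P.~J. Hilton, \emph{Generalized
    means}, in Studies in Mathematical Analysis and Related Topics,
  Stanford University Press, 1962, 82--92.

\bibitem{Garner} R.~Garner, \emph{Diagrammatic characterisation of
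    enriched absolute colimits}, Theory Appl. Categ. \textbf{29} (2014),
  775--780.

\bibitem{GSch} R.~Garner and D.~Sch\"appi, \emph{When coproducts are
    biproducts}, Math. Proc. Cambridge Philos. Soc. \textbf{161} (2016),
  47--51.

\bibitem{GS} R.~Garner and R.~Street, \emph{Absolute colimits}, arXiv
  preprint, August 2026.

\bibitem{GrSh} M.~Groth and M.~Shulman, \emph{Generalized stability for
    abstract homotopy theories}, arXiv:1704.08084.

\bibitem{HL} M.~Hopkins and J.~Lurie, \emph{Ambidexterity in
    $K(n)$-local stable homotopy theory}, preprint, 2013.

\bibitem{Iov} M.~C. Iovanov, \emph{When is $\prod$ isomorphic to
    $\bigoplus$}, arXiv:math/0605112.

\bibitem{Keigher} W.~F. Keigher, \emph{Symmetric monoidal closed
    categories generated by commutative adjoint monads}, Cahiers
  Topologie G\'eom. Diff\'erentielle \textbf{19} (1978), 269--293.

\bibitem{KockClosed} A.~Kock, \emph{Closed categories generated by
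    commutative monads}, J. Austral. Math. Soc. \textbf{12} (1971),
  405--424.

\bibitem{KockDist} A.~Kock, \emph{Commutative monads as a theory of
    distributions}, Theory Appl. Categ. \textbf{26} (2012), 97--131.

\bibitem{Kom} P.~Komj\'ath, \emph{Five degrees of separation}, Proc.
  Amer. Math. Soc. \textbf{130} (2002), 2413--2417.

\bibitem{Laudal} O.~A. Laudal, \emph{Note on the projective limit on
    small categories}, Proc. Amer. Math. Soc. \textbf{33} (1972),
  307--309.

\bibitem{Linton} F.~E.~J. Linton, \emph{Coequalizers in categories of
    algebras}, in Lecture Notes in Math. \textbf{80}, Springer, 1969,
  75--90.

\bibitem{CWM} S.~Mac~Lane, \emph{Categories for the Working
    Mathematician}, Springer, 1971.

\bibitem{Pare} R.~Par\'e, \emph{On absolute colimits}, J. Algebra
  \textbf{19} (1971), 80--95.

\bibitem{Sier} W.~Sierpi\'nski, \emph{Sur les rapports entre l'existence
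    des int\'egrales $\int_0^1f(x,y)dx$, $\int_0^1f(x,y)dy$ et
    $\int_0^1dx\int_0^1f(x,y)dy$}, Fund. Math. \textbf{1} (1920),
  142--147.

\bibitem{Street} R.~Street, \emph{Absolute colimits in enriched
    categories}, Cahiers Topologie G\'eom. Diff\'erentielle \textbf{24}
  (1983), 377--379.

\end{thebibliography}

\end{document}
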